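# Heavy WIMP Nucleon Elastic Scattering at Arbitrary Spin and Higher Power

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-independent amplitude for a heavy electroweak WIMP to scatter on a nucleon is known through order $m_W/M$ for spins up to 3/2, and at higher orders only in particular models. Working at leading order in the electroweak couplings, we express it for arbitrary spin and arbitrary $m_W/M$ through the forward Compton amplitude of the WIMP. Three results follow. Every even order in $1/M$ of the gauge-induced amplitude is fixed by the elastic form factors of the WIMP. The quark and gluon coefficients at order $1/M^2$ are obtained for any spin in terms of the dipole moments, the charge radius and one Higgs-current coupling per gauge boson. The spin-2 amplitude obeys a sum rule, exact in $m_W/M$, whose positive kernel bounds it from below. For zero hypercharge the spin-dependent parts of the $1/M^2$ correction nearly cancel between the spin-0 and spin-2 amplitudes, while the charge radius parts add.

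## 1 Introduction

Xenon experiments are approaching the rates predicted for WIMPs that scatter on nuclei only through electroweak loops [1, 2]. These rates are delicate, because the amplitudes of spin-0 and spin-2 QCD operators largely cancel [3, 4]. A formally small correction to either amplitude can therefore be visible in their sum.

Heavy WIMP effective theory (HWET) organizes the problem as an expansion in $m_W/M$, where $M$ is the WIMP mass. The leading term is universal [4, 5]. The $1/M$ term was found for triplets and doublets in Refs. [6, 7]. Chen, Ding and Hill [8] extended it to general self-conjugate multiplets of spin 0, 1/2, 1 and 3/2, and treated $1/M^2$ as an uncertainty. The full mass dependence is known for point-like spin-1/2 multiplets [3], including QCD corrections [9], and scalar models were studied in Ref. [10]. Point-like results are also the ones applied to composite candidates [11]. We know of no model-independent result beyond order $1/M$.

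Here we go beyond that order for all spins at once. We write the two-boson exchange as the product of the WIMP's Compton amplitude and the operator product expansion (OPE) of two quark currents. This is the structure of Cottingham's formula for the nucleon self-energy [12]. The use of the OPE for the quark side is taken from Refs. [3, 5, 9], and the positivity argument is of the general type discussed in Ref. [13]. The new results are the all-order expressions (15) and (16), the $1/M^2$ coefficients (19) and (20), and the sum rule (22).

Section 2 sets up HWET through $1/M^2$, and Section 3 the low energy theory. Section 4 performs the matching. Section 5 treats simple UV completions, Section 6 gives the effect on cross sections, and Section 7 summarizes.

## 2 Second Subleading Power Heavy WIMP Effective Theory

The WIMP $|0\rangle$ is a self-conjugate neutral member of an $\mathrm{SU}(2)_W\times \mathrm{U}(1)_Y$ multiplet $(J,Y)$ of spin $s$. As in Ref. [8], the dark sector couples to the Standard Model only through the electroweak gauge fields and the Higgs doublet. Its internal interactions are arbitrary. When expanding in $1/M$ we assume that all other dark states are separated from the multiplet by a gap of order $M$.

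### 2.1 Effective lagrangian

In the rest frame, $v^\mu=(1,\mathbf 0)$,

$$
\mathcal L=\chi^\dagger\Big[iD_t+\frac{\mathbf D^2}{2M}-\frac{f(H)}{M}+\frac{\mathbf S\cdot(g_M\mathbf B+g_E\mathbf E)}{2M}+c_D\frac{[\mathbf D\cdot\mathbf E]}{8M^2}+\frac{j(H)}{M^2}+\dots\Big]\chi .
\tag{1}
$$

The matrices $\mathbf S$ generate spin $s$, and the fields $\mathbf E,\mathbf B$ include couplings and gauge generators. A Dirac particle has $g_M=2$, $g_E=0$ and $c_D=1$. The omitted $1/M^2$ operators, such as the spin-orbit and quadrupole terms, have zero spin trace. They can be inserted only once at this order, so they drop out of the spin-independent amplitude. We will need the combinations

$$
\beta=\tfrac13 g_M^2\,s(s+1),\qquad \eta=c_D-\tfrac13 g_E^2\,s(s+1).
\tag{2}
$$

Equation (1) gives the SU(2) and U(1) field strengths the same coefficients. This is no restriction for $Y=0$. For $Y\neq0$ it is an assumption, satisfied by all models of Section 5, which ensures that the photon does not couple to $|0\rangle$ at this order.

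### 2.2 Higgs interactions

The term $f(H)$ produces the WIMP-WIMP-Higgs vertex $ic_Hv_H/M$ of Ref. [8], where $v_H=246$ GeV. The term $j(H)$ collects the operators with two Higgs fields and one time derivative.

Write the gauge coupling of a boson $X$ as $g_XX^0t_X$, with $g_W=g_2$ and $g_Z=g_2/c_W$. In unitary gauge,

$$
j(H)=\sum_X g_Xm_X^2(1+h/v_H)^2X^0j_X ,
$$

with Hermitian matrices $j_X$. Summing over $W^1$ and $W^2$ when $X=W$, define

$$
f_X=\langle0|t_X^2|0\rangle,\qquad f_X\kappa_X=\mathrm{Re}\,\langle0|j_Xt_X|0\rangle .
\tag{3}
$$

Then $f_W=J(J+1)-Y^2$ and $f_Z=Y^2$.

We count $f(H)=O(\alpha_2^2)$, as in the minimal completions, and $\kappa_X=O(1)$. The amplitude is computed at order $\alpha_2^2$. Thus $f(H)$ enters only at tree level, and mass splittings inside loops are of higher order.

### 2.3 Forward Compton amplitude

Switch off the Higgs couplings for the moment. Let $g_X^2\mathcal T^{\mu\nu}(q)$ be the spin-averaged contribution of one WIMP per unit volume to the self-energy of $X$.

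Each of $W^1$, $W^2$ and $Z$ involves a single generator, so $\mathcal T^{\mu\nu}$ obeys the abelian Ward identity. It is also symmetric, since an $\epsilon^{\mu\nu\rho\sigma}q_\rho v_\sigma$ term would be odd under the self-conjugacy transformation $v\to-v$. Hence

$$
\mathcal T^{\mu\nu}=-\mathcal T_LP_L^{\mu\nu}-\mathcal T_TP_T^{\mu\nu},\qquad
P_L^{\mu\nu}+P_T^{\mu\nu}=P^{\mu\nu}=g^{\mu\nu}-\frac{q^\mu q^\nu}{q^2},
$$

where $P_T$ projects orthogonally to both $q$ and $v$. We set $q^2=-Q^2$, $\nu=v\cdot q=iQz$ and $\tau=Q^2/4M^2$.

Let $J^\mu$ be the Breit frame matrix element of the current between the WIMP and a member of its multiplet. Two elastic form factors are defined for any spin by

$$
\mathcal E(Q^2)=\frac{\overline{|J^0|^2}}{4M^2},\qquad 2\tau\mathcal B(Q^2)=\frac{\overline{|\mathbf J|^2}}{4M^2},
\tag{4}
$$

where the bar averages over initial spins and sums over final states. Up to terms that do not affect (5), Eq. (1) gives

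$$
J^0=2M\sqrt{1+\tau}\;t_X\Big(1-\frac{c_D\tau}{2}+ig_E\frac{\mathbf S\cdot\mathbf q}{2M}\Big),\qquad
\mathbf J=ig_Mt_X\,\mathbf S\times\mathbf q .
$$

Using $\overline{S^iS^j}=\delta^{ij}s(s+1)/3$, we find

$$
\mathcal E=f_X\big[1+(1-\eta)\tau+O(\tau^2)\big],\qquad \mathcal B=f_X\big[\beta+O(\tau)\big].
\tag{5}
$$

With $A=(\mathcal E+\tau\mathcal B)/(1+\tau)$, the Compton amplitude takes the form

$$
\begin{aligned}
\mathcal T_L&=\frac{\mathcal E}{M(z^2+\tau)}+Q^2(U_1+U_2),\\
\mathcal T_T&=\frac AM-\frac{\tau\mathcal B}{M(z^2+\tau)}+Q^2(U_1+z^2U_2),
\end{aligned}
\tag{6}
$$

where $U_{1,2}=O(1/M^3)$ are analytic in $Q^2$ and $\nu^2$ near the origin. This is the Compton low energy theorem [14], and its derivation does not depend on the spin.

To see this, write a conserved symmetric tensor as

$$
V_1(q^2g^{\mu\nu}-q^\mu q^\nu)+V_2\big[q^2v^\mu v^\nu-\nu(v^\mu q^\nu+q^\mu v^\nu)+\nu^2g^{\mu\nu}\big].
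$$

Its longitudinal and transverse components are $Q^2(V_1+V_2)$ and $Q^2(V_1+z^2V_2)$. If the tensor is analytic, so are $V_{1,2}$: conservation forces the coefficient of $v^\mu v^\nu$ to be divisible by $q^2$, and $V_1$ is minus the coefficient of $q^\mu q^\nu$.

The elastic terms in (6) correspond to

$$
(V_1,V_2)=\frac{4M\,(\mathcal E-A,\;A)}{Q^4-4M^2\nu^2}.
$$

Every term in the numerator of this tensor contains a factor $Q^2$ or $\nu$. It therefore splits into simple poles at $Q^2=\pm2M\nu$ with analytic numerators. The residues of $\mathcal T_L$ and $\mathcal T_T$ are $2M\mathcal E$ and $-2M\tau\mathcal B$, as unitarity requires by (4). These are the only singularities below the gap. The remainder is thus conserved and analytic, and crossing makes it even in $\nu$. This establishes (6).

## 3 Low Energy Effective Theory

Below the weak scale, the spin-independent interactions for any $s$ are

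$$
\mathcal L=\chi_0^\dagger\chi_0\sum_{i=q,g}\Big[c_i^{(0)}O_i^{(0)}+c_i^{(2)}v_\mu v_\nu O_i^{(2)\mu\nu}\Big],\qquad
c_i^{(S)}=\frac{\pi\alpha_2^2}{m_W^3}\hat c_i^{(S)}.
\tag{7}
$$

As in Ref. [8], $O_q^{(0)}=m_q\bar qq$ and $O_g^{(0)}=G^A_{\mu\nu}G^{A\mu\nu}$. The $O_i^{(2)}$ are the traceless quark and gluon energy-momentum tensors of five-flavor QCD.

The same operators appear in the self-energy of $X$ in a hadronic background. Omitting terms proportional to $q^\mu$ or $q^\nu$, which vanish against $\mathcal T_{\mu\nu}$, the most general form is

$$
\Pi^{\mu\nu}=-\frac{g_X^2}{Q^2}\sum_i\Big\{C_{0,i}P^{\mu\nu}O_i^{(0)}
+3\Big[C_{2,i}P^{\mu\rho}P^{\nu\sigma}+(C_{2,i}-C_{L,i})P^{\mu\nu}\frac{q^\rho q^\sigma}{q^2}\Big]O^{(2)}_{i\,\rho\sigma}\Big\}.
\tag{8}
$$

The functions $C_{2,L}(Q^2)$ are second moments of the deep inelastic coefficient functions for $F_{2,L}$. Higgs exchange shifts $m_X^2$ and contributes $-Q^2/2m_h^2$ to $C_{0,q}$ and $\alpha_sQ^2/(24\pi m_h^2)$ to $C_{0,g}$. We call all other contributions box terms, and collect them in Appendix A.

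For a nucleon at rest, $O^{(2)\rho\sigma}\to\frac43O^{00}(v^\rho v^\sigma-g^{\rho\sigma}/4)$. Suppressing the index $i$,

$$
\begin{aligned}
\Pi_L&=\frac{g_X^2}{Q^2}\Big\{C_0O^{(0)}+\big[2C_2+(1-4z^2)C_L\big]O^{00}\Big\},\\
\Pi_T&=\frac{g_X^2}{Q^2}\Big\{C_0O^{(0)}+\big[(4z^2-2)C_2+(1-4z^2)C_L\big]O^{00}\Big\}.
\end{aligned}
\tag{9}
$$

## 4 Weak Matching

### 4.1 Matching at arbitrary mass

The threshold amplitude is minus the energy shift of the WIMP per unit nucleon density. The gauge self-energy of the WIMP is $\mathcal T$ closed with a propagator, whose denominators in the medium are $Q^2+m_X^2+\Pi_{L,T}$. Expanding to first order in $\Pi$ and Wick rotating gives

$$
\mathcal M=\frac12\sum_Xg_X^2\int\frac{d^4Q}{(2\pi)^4}\,\frac{\mathcal T_L\Pi_L+2\mathcal T_T\Pi_T}{(Q^2+m_X^2)^2}.
\tag{10}
$$

Single $Z$ or photon exchange and the antisymmetric $W^1W^2$ term are odd under self-conjugacy and vanish. Terms with photons have the same form as (10), with the appropriate propagators. For the lagrangian (1) they start at $1/M^3$, and we do not display them.

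Define the radial and angular averages

$$
\langle F\rangle_X=\frac{4m_X^3}{\pi}\int_0^\infty\frac{F\,dQ}{(Q^2+m_X^2)^2},\qquad
\{F\}=\frac2\pi\int_{-1}^1dz\,\sqrt{1-z^2}\,F .
$$

With $\zeta_W=1$ and $\zeta_Z=1/c_W$, Eqs. (9) and (10) become

$$
\hat c_i^{(0)}=\sum_X\zeta_X\langle C_{0,i}K_0\rangle_X,\qquad
\hat c_i^{(2)}=\sum_X\zeta_X\langle C_{2,i}K_2+C_{L,i}K_L\rangle_X,
\tag{11}
$$

where

$$
K_0=\frac Q4\{\mathcal T_L+2\mathcal T_T\},\quad
K_2=\frac Q2\{\mathcal T_L+(4z^2-2)\mathcal T_T\},\quad
K_L=\frac Q4\{(1-4z^2)(\mathcal T_L+2\mathcal T_T)\}.
\tag{12}
$$

These expressions hold to all orders in $\alpha_s$ and $m_W/M$. In terms of $\omega=\sqrt{1+\tau}-\sqrt\tau$, the angular integrals are

$$
\{z^2\}=\frac14,\qquad
\Big\{\frac1{z^2+\tau}\Big\}=\frac{2\omega}{\sqrt\tau},\qquad
\Big\{\frac{1-4z^2}{z^2+\tau}\Big\}=\frac{2\omega^3}{\sqrt\tau}.
\tag{13}
$$

The elastic terms of (6) therefore give

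$$
\begin{aligned}
K_0^{\rm el}&=\omega(\mathcal E-2\tau\mathcal B)+\sqrt\tau A,\\
K_2^{\rm el}&=2\omega\mathcal E+2(\omega+\omega^3)\tau\mathcal B-\sqrt\tau A,\\
K_L^{\rm el}&=\omega^3(\mathcal E-2\tau\mathcal B).
\end{aligned}
\tag{14}
$$

### 4.2 All even orders in $1/M$

The expansion of (11) at large $M$ is the sum of a hard region, $Q\sim M$, and a soft region, $Q\sim m_X,m_t$, each analytically regularized [15].

In the hard region, $C/(Q^2+m_X^2)^2$ is a series in even powers $Q^{-2n}$, times logarithms. The kernels depend on $Q/M$, so each term scales as $M^{1-2n}$. The hard region thus produces only odd orders. Higgs exchange starts at $n=1$, and this term is part of $c_H$. The box terms start at $n=2$, that is, at $1/M^3$.

In the soft region the kernels are expanded in $Q/M$. The functions $U_{1,2}$ give only odd powers, starting at $Q^3$, because of the explicit factor $Q$ in (12). The even parts of $\omega$ and $\omega^3$ are $\sqrt{1+\tau}$ and $(1+4\tau)\sqrt{1+\tau}$.

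It follows that **every even order in $1/M$ is determined by the elastic form factors**. These orders are obtained by inserting in (11) the Taylor series of

$$
\begin{aligned}
K_0^{\rm even}&=\sqrt{1+\tau}\,(\mathcal E-2\tau\mathcal B),\qquad K_L^{\rm even}=(1+4\tau)K_0^{\rm even},\\
K_2^{\rm even}&=2\sqrt{1+\tau}\,\big[\mathcal E+2\tau(1+2\tau)\mathcal B\big].
\end{aligned}
\tag{15}
$$

For Higgs exchange, and for massless quarks at lowest order in $\alpha_s$, the series can be summed. Analytic regularization gives $\langle Q^{2n}\rangle_X=(1-2n)(-m_X^2)^n$. With $x=m_X^2/M^2$, the even orders multiply the leading Higgs, spin-0 box and spin-2 quark coefficients by

$$
R_h=(1+2x\partial_x)r_0,\qquad R_{\rm box}=(1-2x\partial_x)r_0,\qquad R_2=(1-2x\partial_x)r_2,
\tag{16}
$$

where

$$
r_0=\frac{\sqrt{1-x/4}}{f_X}\Big[\mathcal E+\frac x2\mathcal B\Big],\qquad
r_2=\frac{\sqrt{1-x/4}}{f_X}\Big[\mathcal E-\frac x2\Big(1-\frac x2\Big)\mathcal B\Big].
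$$

The form factors here are evaluated on the boson mass shell, $Q^2=-xM^2$.

### 4.3 Coefficients at order $1/M^2$

Inserting (5) in (14), we obtain the full kernels up to $O(Q^3/M^3)$:

$$
\frac{K_0}{f_X}=1+a_0\tau,\qquad
\frac{K_2}{f_X}=2-\frac{3Q}{2M}+2a_2\tau,\qquad
\frac{K_L}{f_X}=1-\frac{3Q}{2M}+(a_0+4)\tau,
\tag{17}
$$

with

$$
a_0=\tfrac32-\eta-2\beta,\qquad a_2=\tfrac32-\eta+2\beta .
$$

The terms of order $1$ and $1/M$ contain no reference to the spin. The coefficients of Ref. [8] therefore hold for every $s$.

The $1/M^2$ terms require $\langle Q^2C\rangle_X$. The identity

$$
\frac{Q^2}{(Q^2+m^2)^2}=\int_{m^2}^\infty\frac{dm'^2}{(Q^2+m'^2)^2}-\frac{m^2}{(Q^2+m^2)^2}
$$

relates this to the leading coefficient. For box terms,

$$
\langle Q^2C\rangle_X=m_X^2\,\mathsf D\langle C\rangle_X,\qquad
\mathsf DF(m)\equiv2m\int_m^\infty\frac{dm'}{m'^2}F(m')-F(m).
\tag{18}
$$

The operator $\mathsf D$ acts on the boson mass at fixed $m_t$, $\mu$ and couplings. For example,

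$$
\mathsf D1=1,\qquad \mathsf D\ln\frac\mu m=\ln\frac\mu m-2,\qquad
\mathsf D\frac1{(1+m_t/m)^2}=\frac{1+2m_t/m}{(1+m_t/m)^2}.
$$

For Higgs exchange $C\propto Q^2$, and $\langle Q^4\rangle_X=-3m_X^2\langle Q^2\rangle_X$.

It remains to restore $j(H)$. This operator is already of order $1/M^2$, so the WIMP may be taken static. It multiplies the squared charge by $1+2\kappa_Xm_X^2/M^2$, and the box terms acquire this factor. The Higgs coupling is the derivative with respect to $v_H$ of the static self-energy, which is proportional to $m_X(1+2\kappa_Xm_X^2/M^2)$. It therefore acquires the factor $1+6\kappa_Xm_X^2/M^2$.

Split the leading coefficients by boson and into box and Higgs parts, and use $a_0+4=a_2+4(1-\beta)$. The order $1/M^2$ correction for arbitrary spin is

$$
\boxed{
\begin{aligned}
\delta\hat c_i^{(0)}&=\sum_X\frac{m_X^2}{4M^2}\Big[(a_0\mathsf D+8\kappa_X)\,\hat c^{(0)\rm box}_{i,X}+(24\kappa_X-3a_0)\,\hat c^{(0)h}_{i,X}\Big],\\
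\delta\hat c_i^{(2)}&=\sum_X\frac{m_X^2}{4M^2}\Big[(a_2\mathsf D+8\kappa_X)\,\hat c^{(2)}_{i,X}+4(1-\beta)\,\zeta_Xf_X\frac{\langle Q^2C_{L,i}\rangle_X}{m_X^2}\Big].
\end{aligned}}
\tag{19}
$$

This holds to all orders in $\alpha_s$. The only Standard Model input beyond the leading coefficients is $C_L$.

We now evaluate (19) at the order in $\alpha_s$ used in Ref. [8]. Let $x_j=m_j/m_W$, let $N_\ell=2$ count the light generations, and define

$$
F_W=\frac{f_Wm_W^2}{4M^2},\qquad F_Z=\frac{f_Zm_Z^2}{4c_WM^2},\qquad F_h=\frac{F_W+F_Z/c_W^2}{x_h^2}.
$$

For each quark let $\Sigma_q=c_V^2+c_A^2$ and $\Delta_q=c_V^2-c_A^2$, with $c_V=2T^3_q-4Q_qs_W^2$ and $c_A^2=1$. Also let $n_W=N_\ell/3$ and $n_Z=(2\Sigma_U+3\Sigma_D)/12$. Omitting the $\kappa_X$ terms, which are explicit in (19),

$$
\begin{aligned}
\delta\hat c_q^{(0)}&=a_0\Big[\frac32F_h+\frac{\Delta_q}{8}F_Z-\delta_{qb}\frac{x_t^2F_W}{8(1+x_t)^3}\Big],\\
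\delta\hat c_g^{(0)}&=\frac{\alpha_s}{4\pi}a_0\Big[-\frac{F_h}{2}+\frac{F_W}{12}\Big(N_\ell+\frac{1+2x_t}{(1+x_t)^2}\Big)+\frac{n_Z}{4}F_Z\Big]+t^{(0)},\\
\delta\hat c_q^{(2)}&=a_2\Big[\frac{F_W}{3}+\frac{\Sigma_q}{6}F_Z\Big]+\delta_{qb}\frac{x_t^2F_W}{6(1+x_t)^3}\big[4(1-\beta)-(1+2x_t)a_2\big],\\
\delta\hat c_g^{(2)}&=\frac{\alpha_s}{4\pi}\sum_Xn_XF_X\Big[a_2\Big(\frac73-\frac83\ln\frac{\mu}{m_X}\Big)+\frac83(1-\beta)\Big]+t^{(2)}.
\end{aligned}
\tag{20}
$$

Here $t^{(0)}$ is the $t\bar t$ box loop, and $t^{(2)}$ contains the $t\bar b$ and $t\bar t$ loops. They are the convergent integrals obtained by inserting in (19) the top-mass-dependent $M\to\infty$ terms of the corresponding loops in Section 4 of Ref. [8], together with (A.2) and (A.3). We leave them in that form.

At the next order, $1/M^3$, the operators (7) can appear in HWET with coefficients of their own.

### 4.4 Sum rule for the spin-2 amplitude

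For the gauge-induced spin-2 amplitude no expansion is needed. Let

$$
w_L=\frac1\pi\mathrm{Im}\,\mathcal T_L,\qquad w_T=-\frac1\pi\mathrm{Im}\,\mathcal T_T
$$

be the structure functions of the WIMP. They are non-negative by unitarity. Their elastic parts are $\mathcal E\,\delta(\nu-Q^2/2M)$ and $\tau\mathcal B\,\delta(\nu-Q^2/2M)$.

Assume the usual Regge bound, that the amplitudes grow no faster than $\nu^\alpha$ with $\alpha<2$ at fixed $Q^2$. With $\tau_\nu=\nu^2/Q^2$, the dispersion relations are

$$
\begin{aligned}
\mathcal T_T&=\mathcal T_T\big|_{z=0}+\int_0^\infty\frac{2\,d\nu}{\nu}\,\frac{z^2w_T}{z^2+\tau_\nu},\\
\mathcal T_L-\mathcal T_T&=(1-z^2)\int_0^\infty\frac{2\nu\,d\nu}{Q^2}\,\frac{w_L+w_T}{(1+\tau_\nu)(z^2+\tau_\nu)}.
\end{aligned}
\tag{21}
$$

A $z$-independent term common to $\mathcal T_L$ and $\mathcal T_T$ drops out of $K_2$ and $K_L$, because $\{z^2\}=1/4$. The unknown subtraction function therefore does not contribute.

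Up to such a term, each value of $\nu$ in (21) has the elastic form (6), with the replacements

$$
\tau\to\tau_\nu,\qquad \mathcal E\to w_L,\qquad \tau\mathcal B\to w_T,\qquad \frac1M\to\frac{2\nu}{Q^2}.
$$

We can then read off its contribution from (14). The combination that appears is

$$
\gamma=2\omega-\frac{\sqrt\tau}{1+\tau}=\frac{2\omega^3(3+\omega^2)}{(1+\omega^2)^2}>0 .
$$

Set $\mathcal C_{2,L}=\sum_iC_{2,L;i}\langle N|O_i^{00}|N\rangle$, and evaluate $\omega$ and $\gamma$ at $\tau_\nu$. The result is

$$
\mathcal M_N^{(2)}=\frac{\pi\alpha_2^2}{m_W^3}\sum_X\zeta_X\Big\langle\int_0^\infty d\nu\,\Big[\gamma\,\mathcal C_2(w_L+w_T)+\omega^3\big(\mathcal C_Lw_L+2(\mathcal C_2-\mathcal C_L)w_T\big)\Big]\Big\rangle_X .
\tag{22}
$$

The $\nu$ integral converges because $\omega^3\sim\nu^{-3}$.

At leading twist, $\mathcal C_L$ and $\mathcal C_2-\mathcal C_L$ are positive multiples of the moments $\int dx\,F_L$ and $\int dx\,2xF_1$ of the nucleon. Every term in (22) is thus non-negative, and

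$$
\mathcal M_N^{(2)}\ \ge\ \mathcal M_N^{(2)}\big|_{\rm elastic}\ >\ 0 .
\tag{23}
$$

If photon terms are present, $w$ and $\mathcal C$ become positive semidefinite matrices in the $(Z,\gamma)$ space. Each product in (22) becomes a trace, which is again non-negative.

Hence, for any spin and mass, excited states of a gauge-coupled dark sector can only increase the spin-2 amplitude. They cannot cancel it or reverse its sign.

## 5 Illustrative UV Completions

All models in this section have $g_E=\kappa_X=0$. We quote form factors in units of $f_X$.

### 5.1 Bosons

A point-like scalar has $\mathcal E=1+\tau$ and $\mathcal B=0$, so $\eta=\beta=0$.

For a vector with gyromagnetic ratio $g_M$, the Breit frame charge $J^0/(2M\sqrt{1+\tau})$ equals $1$ for helicity $\pm1$ and $1+2(1-g_M)\tau$ for helicity $0$. Hence $\eta=\frac43(g_M-1)$ and $\beta=\frac23g_M^2$. The Proca lagrangian of Ref. [8] has $g_M=1$, while a massive gauge boson has $g_M=2$.

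### 5.2 Fermions

For spin 1/2, $\mathcal E=\mathcal B=1$ and $U_{1,2}=0$.

For minimally coupled spin 3/2, the current is $-\bar u'_\alpha\gamma^\mu u^\alpha$ and $g_M=2/3$. The charge $J^0/2M$ equals $1$ for helicity $\pm\frac32$ and $1+\frac43\tau$ for helicity $\pm\frac12$. Hence $\eta=-\frac13$ and $\beta=\frac59$.

The spin-1/2 case provides two checks. First, Eq. (16) gives

$$
R_h=\frac{1+x-x^2/2}{\sqrt{1-x/4}},\qquad R_2=\frac{1+x/2-x^2+x^3/4}{\sqrt{1-x/4}}.
\tag{24}
$$

These are the even parts of the exact loop functions $g_H$ and $g_{T1}+g_{T2}$ of Ref. [3], normalized at $x=0$. The even parts are found by setting the arctangent in those functions to $\pi/2$.

Second, the hard region of (11) gives

$$
c_H=2\alpha_2^2M\sum_X\frac{g_X^4}{g_2^4}\int_0^\infty\frac{dQ}{Q^2}(K_0-f_X).
\tag{25}
$$

With $Q=2M\sinh y$, the spin-1/2 integral is

$$
\frac{f_X}{2M}\int_0^\infty dy\,\Big[-\frac1{1+\cosh y}-e^{-2y}\Big]=-\frac{3f_X}{4M}.
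$$

Thus $c_H=-\frac32\alpha_2^2(f_W+f_Z/c_W^4)$, in agreement with Ref. [8].

For a real scalar, $K_0\to3f_WQ/4M$ at large $Q$. Equation (25) then gives $c_H=\frac34\alpha_2^2J(J+1)\ln(\Lambda_{\rm UV}^2/M^2)$, whereas Ref. [8] quotes the coefficient $\frac12$. Nothing below depends on this difference, since we hold $c_H$ fixed.

## 6 Cross Sections

The cross section is $\sigma_N=m_r^2|\mathcal M_N^{(0)}+\mathcal M_N^{(2)}|^2/\pi$, with $m_r$ the reduced mass. We estimate the new terms by rescaling the proton amplitudes of Ref. [8], which are normalized to $\mathcal M_p^{(2)}=J(J+1)$ at $Y=0$ and $M\to\infty$:

$$
\mathcal M_p^{(0)}=-0.824J(J+1)-0.417Y^2,\qquad \mathcal M_p^{(2)}=J(J+1)-0.247Y^2 .
$$

The spin-1/2 correction to $\mathcal M_p^{(0)}$ given there is $0.513J(J+1)m_W/M$ for $Y=0$. By (25) it equals $-3m_W/\pi M$ times the Higgs part. This separates the amplitudes into

$$
\begin{aligned}
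\mathcal M_p^{(0)h}&=-0.537f_W-0.784f_Z,\\
\mathcal M_p^{(0)\rm box}&=-0.287f_W-0.457f_Z,\\
\mathcal M_p^{(2)}&=f_W+0.753f_Z .
\end{aligned}
\tag{26}
$$

Take $x_t=2.15$ and use $m_b\bar bb\simeq-\alpha_sG^2/12\pi$. The spin-0 $W$ box is then proportional to

$$
2+\frac1{(1+x_t)^2}+\frac{x_t}{2(1+x_t)^3}=2.135,
$$

which $\mathsf D$ turns into $2.608$. For the spin-0 $Z$ box we approximate $\mathsf D\simeq1$.

For the spin-2 terms we take $\mu=m_Z$ and $\alpha_s=0.118$, and omit $t^{(2)}$. The momentum fractions [9] are $0.296$ for $u+c$, $0.207$ for $d+s$, $0.023$ for $b$ and $0.464$ for gluons. For both bosons, Eq. (20) then multiplies the leading amplitude by $(m_X^2/4M^2)[1.12a_2+0.06(1-\beta)]$. We obtain, at $\kappa_X=0$,

$$
\begin{aligned}
\delta\mathcal M_p^{(0)}&\simeq\frac{m_W^2}{4M^2}\,a_0\,(1.26f_W+2.44f_Z),\\
\delta\mathcal M_p^{(2)}&\simeq\frac{m_W^2}{4M^2}\big[1.12a_2+0.06(1-\beta)\big](f_W+0.97f_Z).
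\end{aligned}
\tag{27}
$$

Adding these and restoring $\kappa_X$,

$$
\delta\mathcal M_p\simeq\frac{m_W^2}{M^2}\Big[(0.91-0.60\eta-0.09\beta-1.8\kappa_W)f_W+(1.34-0.88\eta-0.69\beta-5.3\kappa_Z)f_Z\Big].
\tag{28}
$$

The leading amplitude is $0.176J(J+1)$ for $Y=0$, and $-0.034$ for the doublet. We expect QCD corrections of roughly ten percent in each line of (27), so the small entries in (28) and in the table are only indicative.

| Model | $\eta$ | $\beta$ | $a_0$ | $a_2$ | $Y=0$ | Doublet |
|---|---|---|---|---|---|---|
| spin 0 | 0 | 0 | 3/2 | 3/2 | 0.91 | 0.79 |
| spin 1/2 | 1 | 1 | −3/2 | 5/2 | 0.23 | 0.05 |
| spin 1, $g_M=1$ | 0 | 2/3 | 1/6 | 17/6 | 0.85 | 0.64 |
| spin 1, $g_M=2$ | 4/3 | 8/3 | −31/6 | 11/2 | −0.11 | −0.48 |
| spin 3/2 | −1/3 | 5/9 | 13/18 | 53/18 | 1.06 | 0.84 |

*Table 1. The last two columns give $\delta\mathcal M_p$ in units of $J(J+1)m_W^2/M^2$ for $Y=0$, and of $m_W^2/M^2$ for the doublet.*

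For point-like $Y=0$ multiplets at $M=1$ TeV, the correction is at most about 4% of the leading amplitude. At 500 GeV it reaches about 15%.

For $Y=0$ the magnetic terms in the two lines of (27) nearly cancel, so the rate is insensitive to the magnetic moment even at large spin. This cancellation fails for the doublet. With $g_M=2$, its magnetic term is $-0.29\,s(s+1)m_W^2/M^2$, which equals the leading amplitude at 1 TeV for $s\approx4$.

The charge radius terms in the two lines have the same sign. With $r^2=3c_D/4M^2$, they give

$$
\delta\mathcal M_p\simeq-0.8\,J(J+1)\,m_W^2r^2\qquad(Y=0).
$$

For a composite WIMP whose form factor is dominated by a 1 TeV vector resonance, $r^2=6/\mathrm{TeV}^2$. At fixed $c_H$ this lowers the cross section by about a third. The shift in the amplitude is about five times the allowance for higher power corrections made in Ref. [8] at $M=1$ TeV.

## 7 Summary

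We have expressed the spin-independent scattering amplitude of an electroweak WIMP of any spin through its forward Compton amplitude. The known $1/M$ coefficients hold for all spins, and the even orders in $1/M$ follow from the elastic form factors. Equations (19) and (20) give the $1/M^2$ coefficients, where the spin first enters other than through $c_H$. The gauge-induced spin-2 amplitude satisfies the exact sum rule (22) and the lower bound (23).

The results are of leading order in the electroweak couplings and of leading power in hadronic scales over $m_W$. Corrections of these two kinds have not been computed here, and for elementary multi-TeV WIMPs they may exceed the $1/M^2$ terms. For $Y\neq0$, the explicit coefficients also assume equal SU(2) and U(1) moments.

## Appendix A: Details of the coefficient functions

Let $\lambda=Q^2/(Q^2+m_t^2)$. The box terms at lowest order [3, 5, 9] are, in the normalization (8),

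$$
\begin{aligned}
W:&\quad C_{2,q\neq b}=\frac16,\quad C_{2,b}=\frac\lambda6,\quad C_{L,b}=\frac{\lambda(1-\lambda)}6,\quad C_{0,b}=-\frac{\lambda(1-\lambda)}8,\quad C_{0,g}=\frac{\alpha_s}{48\pi}(N_\ell+\lambda),\\
Z:&\quad C_{2,q}=\frac{\Sigma_q}{12},\quad C_{0,q}=\frac{\Delta_q}8,\quad C_{0,g}=\frac{\alpha_s}{16\pi}n_Z+(t\bar t\text{ loop}),\\
\text{massless loops}:&\quad C_{2,g}=\frac{\alpha_s}{4\pi}n_X\Big(\frac23\ln\frac{Q^2}{\mu^2}-\frac12\Big),\quad C_{L,g}=\frac{\alpha_s}{6\pi}n_X .
\end{aligned}
\tag{A.1}
$$

The remaining quark coefficients vanish at this order. Inserted in (11) and (17), these functions reproduce the $M^0$ and $M^{-1}$ terms of Ref. [8] for all quark coefficients and for the massless gluon loops. For instance, $\langle Q\rangle_W=2m_W/\pi$ gives $\hat c_q^{(2)}=f_W(\frac13-\frac{m_W}{2\pi M})$ from $W$ exchange on a light quark.

For the $t\bar b$ loop we use the $\overline{\rm MS}$ gluon coefficient functions $H^g_{1,2}(y)$ in Eqs. (A5)–(A7) and Table 2 of Ref. [16], with $m_c\to m_t$. The terms $\ln(1-\lambda y)$ that multiply the splitting function cancel. The other logarithms are integrated using

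$$
\int_0^1dy\,y^n\ln\frac{1-\lambda y}{(1-\lambda)y}=\frac1{n+1}\int_0^1\frac{y^n\,dy}{1-\lambda y}.
$$

The moments $h_n=\int_0^1dy\,yH_n^g$ are

$$
h_2=\frac16\ln\frac{(Q^2+m_t^2)^2}{m_t^2\mu^2}-\frac14,\qquad
h_1=h_2-\frac13-\frac{2(1-\lambda)}{3\lambda^3}\Big[\ln(1-\lambda)+\lambda+\frac{\lambda^2}2\Big].
$$

Rescaling to the Bjorken variable supplies one factor of $\lambda$ for $F_2$ and two for $2xF_1$, so that

$$
C_{2,g}^{t\bar b}=\frac{\alpha_s}{6\pi}\lambda h_2,\qquad
C_{L,g}^{t\bar b}=\frac{\alpha_s}{6\pi}\big(\lambda h_2-\lambda^2h_1\big).
\tag{A.2}
$$

For the $t\bar t$ loop we write the longitudinal boson-gluon fusion cross section [17] in terms of the light-cone fraction $\xi$ and transverse momentum $k$ of the quark. Define $p=\xi(1-\xi)Q^2$ and $\epsilon^2=p+m_t^2$. The partonic Bjorken variable is $p/(k^2+\epsilon^2)$. Weighting by it gives

$$
\begin{aligned}
C_{L,g}^{t\bar t}&=\frac{\alpha_s}{12\pi}\int_0^1d\xi\int_0^\infty\frac{p\,dk^2}{(k^2+\epsilon^2)^5}\Big\{2c_V^2p^2k^2+c_A^2\big[2\epsilon^4k^2+m_t^2(k^4+\epsilon^4)\big]\Big\}\\
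&=\frac{\alpha_s}{72\pi}\int_0^1d\xi\,\big[c_V^2u^3+c_A^2u(3-2u)\big],\qquad u=\frac p{\epsilon^2}.
\end{aligned}
\tag{A.3}
$$

Both (A.2) and (A.3) reduce to the massless $C_{L,g}$ of (A.1) as $m_t\to0$. At large $m_t$ the transverse moments are subleading, so $C_2\to C_L$, and the two loops contribute

$$
\hat c_g^{(2)}\to\frac{\alpha_s}{4\pi}\Big[\frac{f_W}{x_t^2}\Big(\frac23\ln\frac{m_t}{\mu}-\frac12\Big)+\frac{f_Z}{12c_W}\frac{m_Z^2}{m_t^2}\Big].
$$

This agrees with the expansion of the leading-power result of Ref. [8].
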